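# Silting mutation beyond Krull–Schmidt categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorsky, Nakaoka and Palu proved that an almost complete silting object in a Hom-finite Krull–Schmidt 0-Auslander extriangulated category has exactly two completions. We remove the Krull–Schmidt hypothesis. Over an arbitrary commutative ring, a rigid object has exactly two completions if and only if it has numerical corank one. We compare this with the naive notion of almost completeness, find the exact approximation hypothesis needed without Hom-finiteness, and extend the theorem to arbitrary global dimension.

## 1. Introduction

Let 𝒞 be an extriangulated category. A *completion* of a subcategory 𝒰 is a silting subcategory containing 𝒰.

### Known results

Let 𝒞 be 0-Auslander. By [GNP, Theorems 1.3 and 4.26], an almost complete rigid subcategory 𝒰 has exactly two completions under three hypotheses:

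- **(H1)** projectives have left 𝒰-approximations and injectives have right 𝒰-approximations;
- **(H2)** projectives in the reduction of 𝒞 by 𝒰 have left approximations by every complement;
- **(H3)** this reduction is Krull–Schmidt.

This generalises results of [DF, AIR]. Pan–Zhu [PZ] and Børve [Bø] identified the completions with the silting subcategories of the reduction.

For two-term complexes in the Krull–Schmidt case, Kimura [Ki] showed that there are at most two completions, and that two completions are related by mutation. Kaipel–Labardini-Fragoso–Terland [KLT] showed that mutation can fail over complete path algebras. Fei–Haerizadeh–Yurikusa [FHY] characterised its existence over completed basic algebras.

Without Krull–Schmidt, the closest result I know is [IK, Proposition 2.18]. It says that a Noetherian algebra over a connected ring has only trivial silting complexes if all its localisations are Morita equivalent to local rings.

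### New results

Let ℳ be silting and 𝒰 ⊊ ℳ. When ℳ = add(𝒰 ∪ {X}), put

$$B=\operatorname{End}_{\mathcal M/[\mathcal U]}(X).$$

The functor Hom(X,−) identifies ℳ/[𝒰] with a full subcategory of proj B. Suppose that B is semilocal or module-finite over a commutative ring. For a maximal two-sided ideal 𝔪 of B and Y ∈ ℳ, let $r_{\mathfrak m}(Y)$ be the length of the B-module Y/Y𝔪.

- We say that 𝒰 has **numerical corank one** in ℳ if, for every Y ∈ ℳ, the ratio $r_{\mathfrak m}(Y)/r_{\mathfrak m}(X)$ is independent of 𝔪.
- We say that 𝒰 is **maximal** in ℳ if no subcategory closed under sums and summands lies strictly between them.

In the Krull–Schmidt case, both conditions mean that 𝒰 is obtained by deleting one indecomposable.

**Theorem A.** *Let R be any commutative ring. Let 𝒞 be an R-linear 0-Auslander category with finitely generated Hom-modules, whose projectives have an additive generator. Let ℳ be silting, and let 𝒰 = add U ⊊ ℳ contain the projective-injectives.*

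*Then 𝒰 has at least two completions. It has exactly two if and only if it has numerical corank one in ℳ. In that case the other completion is a left or a right mutation of ℳ, and only one of these two mutations exists.*

**Theorem B.** *In the setting of Theorem A, if 𝒰 has exactly two completions, then it is maximal in ℳ. The converse*

1. *holds if R is semilocal;*
2. *holds if R is noetherian of dimension at most one and 𝒞 is idempotent complete;*
3. *fails for an idempotent complete category over R = ℂ[x,y].*

For the next result, call a morphism d: S → T in an additive category **rigid** if

$$\operatorname{Hom}(S,T)=\operatorname{End}(T)\,d+d\,\operatorname{End}(S).$$

This says that d is a presilting two-term complex. Call a nonzero additive category **sign-definite** if every rigid morphism is a section or a retraction. Consider two conditions on the pair (ℳ,𝒰):

- **(L)** every morphism from an object of ℳ to an injective factors through 𝒰;
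- **(R)** every morphism from a projective to an object of ℳ factors through 𝒰.

**Theorem C.** *Let 𝒞 be any 0-Auslander category. Let ℳ be silting and let 𝒰 ⊂ ℳ contain the projective-injectives. Suppose that ℳ/[𝒰] is sign-definite; this holds, for example, if B is semilocal and 𝒰 is maximal.*

*Then exactly one of (L) and (R) holds, 𝒰 has at most two completions, and the following are equivalent:*

- *(a) 𝒰 has two completions;*
- *(b) every object of ℳ has a left 𝒰-approximation in case (L), or a right one in case (R);*
- *(c) (H1) holds.*

*The second completion is the left mutation of ℳ in case (L), and the right mutation in case (R).*

Thus (H1) is necessary and sufficient, (H2) is redundant, and (H3) can be weakened. If ℳ = add(𝒰 ∪ {X}), condition (b) concerns just one approximation of X.

**Theorem D.** *Let 𝒞 be any weakly idempotent complete extriangulated category. Let ℳ = add(𝒰 ∪ {X}) be silting, with B local.*

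1. *The completions of 𝒰 are pairwise distinct subcategories add(𝒰 ∪ {Xᵢ}), indexed by an interval of ℤ, with X₀ = X and exchange conflations Xᵢ ↣ Uᵢ ↠ Xᵢ₊₁. There are at most gl.dim 𝒞 + 1 of them.*
2. *Suppose that 𝒞 has enough projectives and injectives and dominant dimension at least one. If 𝒰 contains the projective-injectives and X has left and right 𝒰-approximations, then there are at least two completions.*

Part 1 was known for tilting modules [CHU], and for triangulated categories under approximation hypotheses [AI, IY]. Here no approximations are assumed.

Call 𝒞 *d-Auslander* if it has enough projectives and injectives and gl.dim 𝒞 ≤ d+1 ≤ dom.dim 𝒞. If such a category is Hom-finite and Krull–Schmidt, Theorem D gives **between 2 and d+2** completions. Every value in this range occurs (Example 7.2). This settles the count of complements in the d-Auslander setting raised in [GNP, Further directions (iii)].

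## 2. Conventions and quoted results

Subcategories are full and closed under isomorphisms, finite sums and summands. Extriangulated categories are essentially small and weakly idempotent complete. Hence, if gf is an inflation, so is f, and dually [Kl, Proposition 2.7]. We call this property (WIC).

We use the higher extensions 𝔼ⁱ and their long exact sequences [GNP1, Theorem 3.5], with 𝔼⁰ = Hom. A subcategory ℳ is *silting* if $\mathbb E^{>0}(\mathcal M,\mathcal M)=0$ and thick ℳ = 𝒞. Perpendicular categories refer to all $\mathbb E^{>0}$.

In a 0-Auslander category, 𝔼² = 0 and there are enough projectives and injectives. Every projective P and every injective I occurs in a conflation P ↣ Q ↠ I with P projective, Q projective-injective and I injective. The notion is self-dual [GNP, Proposition 3.6].

Weak idempotent completeness is harmless when counting completions in 0-Auslander categories. As in [GNP], one may factor out the projective-injectives, and the quotient is weakly idempotent complete. Indeed, let s: Y → Z be a section there and Y ↣ I an inflation into an injective. By [LN, Proposition 1.20], the map (s,0): Y → Z⊕I is an inflation. It splits, and its cone V retracts onto I. Since 0 → I is a deflation, so is V → I, and the kernel of this map is a cokernel of s.

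We use the following facts and their duals.

**(F1)** [AT1, Theorem 5.7] If ℳ is silting, then ${}^\perp\mathcal M\cap\mathcal M^\perp=\mathcal M$. Every object Z has a conflation Z ↣ V ↠ W with $V\in\mathcal M^\perp$ and $W\in{}^\perp\mathcal M$. Every $Z_0\in\mathcal M^\perp$ has a finite resolution by conflations Zᵢ₊₁ ↣ Mᵢ ↠ Zᵢ with Mᵢ ∈ ℳ and $Z_i\in\mathcal M^\perp$.

If 𝔼² = 0, it follows that Z₁ ∈ ℳ. Also, two silting subcategories with no positive extensions in either direction coincide. In particular, nested silting subcategories coincide.

**(F2)** [AT2, Theorem 4.12] Let $\mathcal M=\operatorname{add}(\mathcal U\cup\{X_\lambda\})$ be silting. Suppose there are conflations $X_\lambda\rightarrowtail U_\lambda\twoheadrightarrow Y_\lambda$ whose first maps are left 𝒰-approximations. Then the *left mutation* $\operatorname{add}(\mathcal U\cup\{Y_\lambda\})$ is silting.

The long exact sequences and (F1) show that the left mutation is independent of choices, and that ℳ is its right mutation.

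**(F3)** [GNP, Corollary 4.8 and Theorem 4.3] Let 𝒞 be 0-Auslander, and let 𝒰 be rigid and contain the projective-injectives. Suppose every injective has a right 𝒰-approximation. Then 𝒰 has a completion 𝒩 such that every injective I occurs in a conflation K ↣ U₀ ↠ I with K ∈ 𝒩 and U₀ ∈ 𝒰.

## 3. Sign-definite quotients

In this section 𝒞 is 0-Auslander, ℳ is silting, and 𝒰 ⊂ ℳ contains the projective-injectives.

**Lemma 3.1.** *Suppose that ℳ/[𝒰] is sign-definite. Let 𝒩 be a rigid subcategory with 𝔼(𝒩,ℳ) = 0. Then one of the following holds.*

1. *Every element of 𝔼(M,N), for M ∈ ℳ and N ∈ 𝒩, is pulled back along a morphism from M to an object of 𝒰.*
2. *Every morphism from 𝒩 to ℳ factors through 𝒰.*

*Proof.* By (F1), each N ∈ 𝒩 has a conflation

$$N\overset{a}{\rightarrowtail}M^0\overset{d}{\twoheadrightarrow}M^1$$

with M⁰, M¹ ∈ ℳ. Let ε be its class.

The map d is rigid, by the computation in [AI, Lemma 2.25]. Indeed, let α: M⁰ → M¹. Since 𝔼(N,N) = 0, we have αa = dβ for some β. Since 𝔼(M¹,M⁰) = 0, we have β = γa for some γ. Then (α−dγ)a = 0, so α−dγ ∈ End(M¹)d.

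Rigidity passes to ℳ/[𝒰], and these conflations are closed under direct sums. So either all the maps d become retractions in ℳ/[𝒰], or they all become sections.

In the first case, 1 = ds+u with u factoring through 𝒰, and so ε = u\*ε. Every element of 𝔼(M,N) is a pullback of ε, which gives (1).

In the second case, 1 = sd+u with u factoring through 𝒰, and so a = ua. Every morphism from N to ℳ factors through a, which gives (2). ∎

**Lemma 3.2.** *Suppose that 𝔼(Y,ℳ) = 0 and that every morphism from Y to ℳ factors through 𝒰. Then there is a conflation Y ↣ U₀ ↠ W with U₀ ∈ 𝒰 and W ∈ ℳ, whose first map is a left ℳ-approximation.*

*Proof.* By (F1), Y has a left ℳ-approximation that is an inflation. It factors through some a: Y → U₀. Then a is a left ℳ-approximation, and an inflation by (WIC). Its cone W therefore satisfies 𝔼(W,ℳ) = 0. Also 𝔼(ℳ,W) = 0, because 𝔼² = 0. Hence W ∈ ℳ. ∎

**Lemma 3.3.** *The following statements and their duals hold.*

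1. *Under (L), every left 𝒰-approximation of an object of ℳ is an inflation, and 𝔼(𝒰,Y) = 0 implies 𝔼(ℳ,Y) = 0.*
2. *If both (L) and (R) hold, then ℳ = 𝒰.*
3. *The completion in (F3) satisfies (L).*
4. *If ℳ/[𝒰] is sign-definite, then (L) or (R) holds.*

*Proof.* (1) For M ∈ ℳ, an inflation M ↣ I into an injective factors through 𝒰. The first assertion follows from (WIC). For the second, the surjection 𝔼(I,Y) → 𝔼(M,Y) factors through zero.

(2) Let P be projective. Lemma 3.2 gives P ↣ U₀ ↠ W, with class δ. Choose P ↣ Q ↠ I with Q projective-injective, and let ε be its class. Then δ = g\*ε for some g: W → I.

By (L), g = g′f with f: W → U₁ and U₁ ∈ 𝒰. Since 𝔼(U₁,U₀) = 0, we have (g′)\*ε = h\*δ for some h: U₁ → W. Thus (1−hf)\*δ = 0, so 1−hf factors through U₀. It follows that W ∈ 𝒰. Hence 𝒰 is silting and equals ℳ.

(3) In (F3), 𝔼(𝒩,K) = 0. So every morphism from 𝒩 to I lifts to U₀.

(4) Apply Lemma 3.1 to the projectives. Its second alternative is (R), so assume the first. Let g: M → I with M ∈ ℳ and I injective. Choose P ↣ Q ↠ I as in §2, with class ε. Then g\*ε = f\*δ for some f: M → U₀ and δ ∈ 𝔼(U₀,P). Write δ = (g′)\*ε. Then g−g′f factors through Q ∈ 𝒰, so (L) holds. ∎

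**Proof of Theorem C.** The assertion about semilocal B is proved in §6. By Lemma 3.3, exactly one of (L) and (R) holds. By duality, assume (R).

Let 𝒩 ≠ ℳ be a completion. The dual of Lemma 3.3(1) gives 𝔼(𝒩,ℳ) = 0. The first alternative of Lemma 3.1 would give 𝔼(ℳ,𝒩) = 0 and hence 𝒩 = ℳ. So every morphism from 𝒩 to ℳ factors through 𝒰.

Apply the dual of Lemma 3.2 to the silting subcategory 𝒩. Each M ∈ ℳ has a conflation W ↣ U₀ ↠ M with W ∈ 𝒩, whose second map is a right 𝒰-approximation. The right mutation of ℳ therefore exists and is contained in 𝒩, so it equals 𝒩. This proves the uniqueness of 𝒩 and (a) ⇒ (b).

Assume (b). The right approximations are deflations by the dual of Lemma 3.3(1), so the right mutation exists. If it equalled ℳ, its exchange conflations would split, giving ℳ = 𝒰. Thus (b) ⇒ (a).

Assume (a). Lemma 3.2 gives left 𝒰-approximations of the projectives. The right mutation is additively generated by objects with inflations into 𝒰, so it satisfies (L). The dual of Lemma 3.2 then gives right 𝒰-approximations of the injectives. Thus (a) ⇒ (c).

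Finally, (c) yields a completion satisfying (L), by Lemma 3.3(3). It differs from ℳ, which does not satisfy (L). ∎

## 4. Rigid morphisms and ranks

Let B be semilocal or module-finite over a commutative ring R. In the second case, each simple B-module is killed by a maximal ideal of R, by Nakayama's lemma. So in both cases the annihilators of simple left or right modules are the maximal ideals 𝔪, and each B/𝔪 is simple artinian.

For a finitely generated projective P, the numbers $r_{\mathfrak m}(P)$ are bounded. If B has g generators over R, then $r_{\mathfrak m}(B)\le g$.

We also use the following fact, obtained by lifting a surjection modulo the radical.

**(F4)** If B is semilocal and $r_{\mathfrak m}(P)\ge r_{\mathfrak m}(Q)$ for all 𝔪, then Q is a summand of P. If equality holds for all 𝔪, then P ≅ Q.

**Lemma 4.1.** *If 𝒰 has numerical corank one in ℳ, then ℳ/[𝒰] is sign-definite.*

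*Proof.* Let d: S → T be rigid. Its reduction modulo 𝔪 is rigid, and is therefore injective or surjective. Otherwise some morphism would induce a nonzero map from its kernel to its cokernel, whereas no morphism γd+dβ does so.

The sign of $r_{\mathfrak m}(S)-r_{\mathfrak m}(T)$ is independent of 𝔪. If it is nonnegative, d is surjective modulo every 𝔪. Its cokernel then has no simple quotient, so d is a retraction. If it is negative, the same argument for Hom(d,B) shows that d is a section. ∎

The converse is the main difficulty. Over a general base, the inequalities in (F4) do not make Q a summand of P. The following result is a substitute.

**Proposition 4.2.** *Let B be an algebra over a commutative ring R, generated as an R-module by g elements including 1. Let P and Q be finitely generated projective B-modules with $r_{\mathfrak m}(P)\ge r_{\mathfrak m}(Q)$ for all 𝔪. Put c = 2g+1. Then for some N ≥ 1 there is a rigid morphism*

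$$(Q^c\oplus B)^N\longrightarrow P^{cN}.$$

We first prove a general position lemma. It is in the spirit of Serre's splitting theorem and of the finite quasi-sections in [GLL]. The empty set has infinite codimension.

**Lemma 4.3.** *Let R be noetherian of finite dimension, and let $Z\subset\mathbb A^n_R$ be closed. Suppose that each fibre $Z_{\mathfrak p}$ has codimension greater than dim R/𝔭 in $\mathbb A^n_{k(\mathfrak p)}$. Then there are a commutative R-algebra R′, free of finite positive rank, and an R-morphism $\operatorname{Spec}R'\to\mathbb A^n_R$ whose image misses Z.*

*Proof.* We use induction on n. If n = 0, then Z is empty.

Let n ≥ 1. Call 𝔭 *critical* if $\operatorname{codim}Z_{\mathfrak p}=\dim R/\mathfrak p+1$. For each e, the set of primes with $\operatorname{codim}Z_{\mathfrak p}=e$ is constructible, by constructibility of fibre dimension. A critical prime in this set is minimal in it, since a strictly smaller prime 𝔮 would have dim R/𝔮 ≥ e. A constructible set has finitely many minimal primes, and only e ≤ n can occur. So there are finitely many critical primes.

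For each critical 𝔭, only finitely many $\lambda\in\overline{k(\mathfrak p)}$ have the property that the hyperplane xₙ = λ contains a component of the geometric fibre of Z. Choose a prime number ℓ different from the residue characteristics at the critical primes and from the multiplicative orders of all these λ. Put

$$R_1=R[t]/(1+t+\dots+t^{\ell-1}),\qquad Z_1=Z_{R_1}\cap\{x_n=t\}\subset\mathbb A^{n-1}_{R_1}.$$

If 𝔮 ⊂ R₁ lies over 𝔭, then dim R₁/𝔮 = dim R/𝔭. The fibre codimension drops by at most one in passing from Z to Z₁. Over a critical prime it does not drop, because t has order ℓ there. Hence (R₁,Z₁) satisfies the hypothesis, and induction applies. ∎

**Proof of Proposition 4.2.**

*Step 1: reduction to a finitely generated base ring.* By (F4), Q is a summand of P after localising at any maximal ideal of R. Hence there are finitely many sᵢ, tᵢ ∈ R and maps uᵢ: Q → P and vᵢ: P → Q with

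$$\sum_i s_it_i=1,\qquad v_iu_i=s_i\cdot 1_Q.$$

Represent P and Q by idempotent matrices, and the uᵢ and vᵢ by matrices. Express all their entries in the g generators of B. Let R₀ be the subring generated by these coefficients, by structure constants of B, and by the sᵢ and tᵢ.

The R₀-span B₀ of the generators is a subring over which all these data are defined, and B = RB₀. A rigid morphism over B₀ stays rigid over B, because the Hom-modules over B are spanned over R by those over B₀. From now on we use only the displayed identities. We may therefore assume that R is noetherian of finite dimension.

*Step 2: a sufficient condition for rigidity.* Over R[1/sᵢ] we have P ≅ Q⊕Wᵢ for a projective Wᵢ. By (F4), Wᵢ and Wⱼ are isomorphic at each prime where both are defined. Their trace ideals therefore glue to an ideal J of B. Over R[1/sᵢ], each of the right modules J and Wᵢ is a quotient of a finite sum of copies of the other.

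Put N = dim R+1, S = (Qᶜ⊕B)ᴺ and $T=P^{cN}$. For a commutative R-algebra R′, call a (B⊗R′)-linear map d: S⊗R′ → T⊗R′ *good* if

- (α) its cokernel H satisfies H = HJ;
- (β) $\operatorname{Hom}_{B\otimes R'}(d,J\otimes R')$ is surjective.

We claim that if R′ is finite free over R, then a good d is rigid as a morphism of B-modules.

The (B⊗R′)-module $H'=\operatorname{Hom}_R(R',H)$ is, as a B-module, a finite sum of copies of H. So H′ = H′J, and H′ is a quotient of a finite sum of copies of J⊗R′. By (β) and projectivity,

$$\operatorname{Hom}_{B\otimes R'}(d,H')=\operatorname{Hom}_B(d,H)$$

is surjective.

Now let φ: S⊗R′ → T⊗R′ be B-linear. Its composite with the projection onto H factors through d. By projectivity there is a B-endomorphism γ of T⊗R′ such that φ−γd has image in im d. By projectivity again, φ−γd = dβ for some β. This proves the claim.

Choose a surjection Rⁿ → Hom(S,T). It defines a universal map d over $\mathbb A^n_R$. Each of (α) and (β) is the vanishing of a finitely generated module whose formation commutes with base change. Let $Z\subset\mathbb A^n_R$ be the union of the supports of these two modules. Any R′-point missing Z gives a good map.

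*Step 3: the fibres of Z have codimension greater than N.* Work over an algebraic closure k of a residue field of R, and omit ⊗k from the notation for modules. Put Λ = B⊗k, so dim Λ ≤ g. Write P ≅ Q⊕W, with W induced by one of the Wᵢ.

Call an indecomposable projective Λ-module E *positive* if it is a summand of W, and *negative* otherwise. Decompose projectives accordingly as L = L⁺⊕L⁻. Let $\mu_E(L)$ be the multiplicity of E in L. Since $1\le\mu_E(\Lambda)\le g$, the number

$$\mu_E(T)-\mu_E(S)=N\bigl(c\,\mu_E(W)-\mu_E(\Lambda)\bigr)\tag{1}$$

is at most −N for negative E, and at least N(g+1) for positive E. Recall that for a ≥ b, the non-surjective maps kᵃ → kᵇ have codimension at least a−b+1.

Write d = (d⁺,d⁻): S → T⁺⊕T⁻. The simple modules killed by J are the tops of the negative E. So (α) says that d⁻ is surjective. This can be tested on tops, and by (1) it fails only in codimension at least N+1.

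Fix a surjective d⁻. Its kernel K is a summand of S, and

$$K\cong S^+\oplus(\Lambda^-)^N.$$

Since J and W generate each other, (β) says that Hom(d,W) is surjective. Equivalently, d⁺ induces a surjection of End(W)-modules

$$\operatorname{Hom}(T^+,W)\longrightarrow\operatorname{Hom}(K,W).\tag{2}$$

The source of (2) is projective. The map (2) depends linearly on d⁺, and every End(W)-linear map arises in this way, by Yoneda's lemma. In particular, every map between the tops arises.

Consider the simple End(W)-module corresponding to a positive E. Its multiplicity in the top of the source is $\mu_E(T)$. Its multiplicity in the top of the target is at most

$$\mu_E(S)+N\dim\operatorname{Hom}(\Lambda^-,E)\le\mu_E(S)+Ng.$$

By (1), the former exceeds the latter by at least N. So for each surjective d⁻, condition (β) fails only in codimension at least N+1. This proves the estimate.

*Step 4.* Lemma 4.3 gives a good map over some R′ that is free of rank r ≥ 1. By Step 2, it is a rigid morphism Sʳ → Tʳ of B-modules. ∎

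Suppose now that 𝒰 does not have numerical corank one in ℳ. Choose Y for which $r_{\mathfrak m}(Y)/r_{\mathfrak m}(X)$ is nonconstant. This ratio takes finitely many values; let a/b be the least. Then P = Yᵇ and Q = Xᵃ satisfy

$$r_{\mathfrak m}(P)\ge r_{\mathfrak m}(Q)\ \text{ for all }\mathfrak m,\quad\text{with equality for some but not all }\mathfrak m.\tag{3}$$

**Corollary 4.4.** *If B is module-finite over a commutative ring, then ℳ/[𝒰] is sign-definite if and only if 𝒰 has numerical corank one in ℳ.*

*Proof.* One implication is Lemma 4.1. For the other, take P and Q as in (3). Proposition 4.2 gives a rigid morphism $(Q^c\oplus X)^N\to P^{cN}$ in ℳ/[𝒰]. Where equality holds in (3), its source has the larger rank. Elsewhere its target has the larger rank, since $c>r_{\mathfrak m}(X)$. So it is neither a section nor a retraction. ∎

## 5. Proof of Theorem A

The terms of an ℳ-coresolution of a projective generator generate a silting subcategory. Hence ℳ = add X for some X, and B is module-finite over R.

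Since Hom-modules are finitely generated, approximations by the additive closure of any object exist. Lemma 3.3(3) and its dual give completions ℳ₊ satisfying (L) and ℳ₋ satisfying (R). They are distinct by Lemma 3.3(2), because 𝒰 is not silting.

If 𝒰 has numerical corank one, Lemma 4.1 and Theorem C give exactly two completions, related by mutation. A left mutation forces (L) and a right mutation forces (R), so only one of them exists.

Conversely, suppose that ℳ₊ and ℳ₋ are the only completions. By Corollary 4.4, it suffices to show that ℳ/[𝒰] is sign-definite. By duality, assume that ℳ = ℳ₊.

Let d: S → T be a morphism of ℳ that is rigid modulo 𝒰. Take a left 𝒰-approximation u: S → U₀, and put

$$e=(d,u):S\longrightarrow T'=T\oplus U_0.$$

By Lemma 3.3(1) and (WIC), e is an inflation. Modulo 𝒰 it is isomorphic to d. It is rigid in ℳ, because every morphism out of S that factors through 𝒰 factors through e.

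Let p: T′ ↠ Y be its cone. Then 𝔼(ℳ,Y) = 0 because 𝔼² = 0, and 𝔼(Y,𝒰) = 0 by the choice of u. Every morphism S → Y lifts to T′, so it has the form p(γe+eβ) = pγe. Thus 𝔼(Y,Y) = 0.

By (F3), add(U⊕Y) has a completion. So Y lies in ℳ₊ or in ℳ₋.

If Y ∈ ℳ₊, the conflation splits, and e is a section.

If Y ∈ ℳ₋, a right 𝒰-approximation U₁ → Y is a deflation. Its cocone K satisfies 𝔼(𝒰,K) = 0, and hence 𝔼(ℳ,K) = 0 by Lemma 3.3(1). So p factors through U₁ → Y. That map in turn factors through p, since 𝔼(U₁,S) = 0. Thus p = pv with v factoring through 𝒰, and 1−v factors through e. Hence e is a retraction modulo 𝒰. ∎

The next corollary gives a criterion that does not refer to a chosen completion.

**Corollary 5.1.** *Let 𝒞 be as in Theorem A. Let U be any rigid object such that add U contains the projective-injectives. Let ν be the codimension of the span of add U in K₀(𝒞)⊗ℚ. Then U is silting if and only if ν = 0. If ν = 1, then add U has exactly two completions.*

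*Proof.* Choose a completion ℳ by (F3). The split Grothendieck group of ℳ is K₀(𝒞) [GNP, §4.3]. If add U ≠ ℳ, the $r_{\mathfrak m}$ are therefore nonzero linear forms on the quotient by the span of add U. So ν ≥ 1, and these forms are proportional when ν = 1. ∎

**Example 5.2.** Let G be a finite group. Finitely generated projective ℤG-modules are locally free of constant rank [Sw]. So 0 has numerical corank one in proj ℤG, and $K^{[-1,0]}(\operatorname{proj}\mathbb ZG)$ has exactly two silting subcategories. For G ≠ 1, the hypothesis of [IK, Proposition 2.18] already fails at the generic point.

## 6. Proof of Theorem B

Suppose that 𝒰 has numerical corank one, and let Y ∈ ℳ lie outside 𝒰. Then $r_{\mathfrak m}(Y)>0$ for some 𝔪, hence for all 𝔪. So Y is a generator of proj B, and ℳ = add(𝒰 ∪ {Y}). Thus 𝒰 is maximal. With Theorem A, this proves the first assertion.

For parts 1 and 2, suppose that 𝒰 does not have numerical corank one, and take P and Q as in (3). It suffices to find W ∈ ℳ with

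$$r_{\mathfrak m}(W)=r_{\mathfrak m}(P)-r_{\mathfrak m}(Q)\quad\text{for all }\mathfrak m.$$

Then add(𝒰 ∪ {W}) lies strictly between 𝒰 and ℳ.

### The semilocal case

If R is semilocal, so is B. By (F4) there is a retraction P → Q modulo 𝒰. It gives a retraction P⊕U₀ → Q in ℳ with U₀ ∈ 𝒰. Take W to be its kernel.

This argument uses only that B is semilocal. With Lemma 4.1, it also proves the remaining assertion of Theorem C.

### Dimension at most one

Identify ℳ = add X with proj Λ, where Λ = End(X). The maximal ideals of B correspond to the maximal ideals 𝔪 of Λ with $r_{\mathfrak m}(U)=0$. Since ranks are bounded, we may add copies of U to P so that $r_{\mathfrak m}(P)\ge r_{\mathfrak m}(Q)$ at all maximal ideals of Λ.

Let Σ be a finite set of maximal ideals of R. Apply (F4) over the semilocalisation $R_\Sigma$. We obtain an element s outside every member of Σ and a decomposition

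$$P[1/s]\cong Q[1/s]\oplus W_s.$$

First choose Σ so that every minimal prime lies in one of its members. Then Σ′ = V(s) is a finite set of maximal ideals. If it is empty, we are done. Otherwise, repeat the construction with Σ′ to obtain t and $W_t$.

The ring $R_{\Sigma'}[1/s]$ is artinian, since all its primes are minimal. Over it, $W_s\cong W_t$ by cancellation. After multiplying t by an element outside all members of Σ′, this isomorphism is defined over R[1/st]. Since (s,t) = R, the two modules glue to a finitely generated projective Λ-module W with the required ranks.

### A counterexample over ℂ[x,y]

Put

$$A=\mathbb C[t,y]/(y^2-t^3-1),\qquad A'=\mathbb C[t,z]/(z^2-t^3-2),\qquad D=A\otimes_{\mathbb C[t]}A'.$$

The two cubics are squarefree and coprime, so D is a Dedekind domain. The element s = y+z has inverse z−y, and s²+s⁻² = 4t³+6. It follows that t and s generate D. Comparing ranks over ℂ[t] gives

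$$D=S/(h),\qquad S=\mathbb C[t,s],\qquad h=s^4-(4t^3+6)s^2+1.$$

Let H and H′ be the images of Pic A and Pic A′ in Pic D, written additively. Both source groups are groups of complex points of elliptic curves. The kernels of the two maps are killed by 2, by taking norms. So there are elements a ∈ H and a′ ∈ H′ of infinite order.

The involution y ↦ −y acts as −1 on H and trivially on H′. Hence H∩H′ is killed by 2. Let L be an invertible D-module of class a+a′. Then

$$\text{no nonzero multiple of }[L]\text{ lies in }H\text{ or in }H'.\tag{4}$$

By Steinitz's theorem, D² ≅ L⊕L⁻¹. This embeds A×A′ ⊂ D×D in M₂(D). Define

$$B=\{\varphi\in M_2(S):\ \varphi\bmod h\in A\times A'\}.$$

This algebra is module-finite over ℂ[t,h], a polynomial ring in two variables.

By Milnor patching [Mi, §2] and Morita equivalence, finitely generated projective B-modules are given by finitely generated projective modules V, F, F′ over S, A, A′ respectively, together with an isomorphism

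$$V/hV\cong(F\otimes_AL)\oplus(F'\otimes_{A'}L^{-1}).$$

Since Pic S = 0, taking determinants gives

$$[\det F]+[\det F']+(\operatorname{rk}F-\operatorname{rk}F')[L]=0\quad\text{in }\operatorname{Pic}D.\tag{5}$$

*Every nonzero finitely generated projective B-module is a generator.* By (4) and (5), if one of F and F′ is zero, then so is the other, and so is V. Thus all three modules attached to a nonzero projective are nonzero, and hence are generators.

Let J be its trace ideal, and put K = hM₂(S). Then J+K = B and M₂(S)JM₂(S) = M₂(S). So K² = KJK ⊂ J, and B = (J+K)² ⊂ J.

*The ranks are not proportional.* Choose F of rank 2 whose determinant maps to −a, and F′ of rank 1 whose class maps to −a′. Then (5) holds. By Steinitz's theorem, the corresponding D-module is free of rank 3, so we may take V = S³. The resulting projective has rank ratio 2 at the maximal ideals coming from A, and ratio 1 at those coming from A′.

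Now let $\mathcal C=K^{[-1,0]}(\operatorname{proj}B)$. This category is idempotent complete and 0-Auslander, with no nonzero projective-injectives. The subcategory 𝒰 = 0 is maximal in ℳ = proj B. By Theorem A, it has more than two completions. ∎

## 7. Arbitrary global dimension

Here 𝒞 is any extriangulated category and ℳ is silting. Additive functors on ℳ are regarded as ℳ-modules.

**Lemma 7.1.** *Let p ≥ 1 and q ≥ 0. Suppose that 𝔼ⁱ(Y,ℳ) = 0 for i > p and 𝔼ʲ(ℳ,Z) = 0 for j > q. Then*

$$F=\mathbb E^p(Y,-)|_{\mathcal M},\qquad G=\mathbb E^q(-,Z)|_{\mathcal M}$$

*are finitely generated, and $G\otimes_{\mathcal M}F\cong\mathbb E^{p+q}(Y,Z)$.*

*Proof.* The finite resolutions in (F1) give $\mathbb E^{>p}(Y,\mathcal M^\perp)=0$.

If q = 0, the beginning M₁ → M₀ → Z of a resolution gives exact sequences

$$\operatorname{Hom}(-,M_1)\to\operatorname{Hom}(-,M_0)\to G\to0,\qquad F(M_1)\to F(M_0)\to\mathbb E^p(Y,Z)\to0.$$

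So G is finitely generated, and the natural map G⊗F → 𝔼ᵖ(Y,Z) is bijective.

For q ≥ 1, take Z ↣ V ↠ W as in (F1). Then W satisfies the hypothesis with q−1.

If q = 1, then G is the cokernel of Hom(−,V) → Hom(−,W) on ℳ, and $\mathbb E^{p+1}(Y,Z)$ is the cokernel of 𝔼ᵖ(Y,V) → 𝔼ᵖ(Y,W). The case q = 0 applies to V and W.

If q ≥ 2, then $G\cong\mathbb E^{q-1}(-,W)|_{\mathcal M}$ and $\mathbb E^{p+q}(Y,Z)\cong\mathbb E^{p+q-1}(Y,W)$, so induction applies.

Finite generation of F is dual to that of G. ∎

For an ℳ-module G, let $\bar G$ be its largest quotient vanishing on 𝒰. We regard it as a B-module. Over a local ring, nonzero finitely generated modules surject onto the residue division ring. So if B is local and F and G are finitely generated, then

$$\bar G\otimes_B\bar F=0\quad\Longrightarrow\quad\bar G=0\ \text{ or }\ \bar F=0.\tag{6}$$

**Proof of Theorem D(1).** Consider a left mutation X ↣ U₀ ↠ X₁ with class δ. The long exact sequences give bijections

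$$\operatorname{End}(X)/[\mathcal U]\cong\mathbb E(X_1,X)\cong\operatorname{End}(X_1)/[\mathcal U].$$

They match f with g when $f_*\delta=g^*\delta$, so their composite is a ring isomorphism. Thus mutation preserves the hypothesis that B is local.

Mutating in both directions for as long as possible gives objects Xᵢ indexed by an interval of ℤ. Dimension shifting gives

$$\mathbb E^{j-i}(X_j,X_i)\cong\mathbb E(X_{i+1},X_i)\ne0\qquad(i<j).$$

So the resulting completions are distinct, and there are at most gl.dim 𝒞 + 1 of them.

Let 𝒩 be any completion. Let p, q ≥ 0 be least such that $\mathbb E^{>p}(\mathcal N,\mathcal M)=0$ and $\mathbb E^{>q}(\mathcal M,\mathcal N)=0$. These integers exist because X ∈ thick 𝒩. If both are zero, then 𝒩 = ℳ. By duality, assume that p ≥ 1.

Choose Y ∈ 𝒩 with $F=\mathbb E^p(Y,-)|_{\mathcal M}\ne0$. This functor vanishes on 𝒰. For any Z ∈ 𝒩, put $G=\mathbb E^q(-,Z)|_{\mathcal M}$. Since $\mathbb E^{p+q}(Y,Z)=0$, Lemma 7.1 and (6) give $\bar G=0$.

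If q ≥ 1, then $G=\bar G=0$ for every Z, contradicting the choice of q. So q = 0, and every morphism from ℳ to 𝒩 factors through 𝒰.

By (F1), X has a left 𝒩-approximation that is an inflation. It factors through some X → U₀ with U₀ ∈ 𝒰. This map is again an inflation and a left 𝒩-approximation. Hence the left mutation exists, and its cone X₁ satisfies

$$\mathbb E^{>0}(X_1,\mathcal N)=0,\qquad \mathbb E^i(Z,X_1)\cong\mathbb E^{i+1}(Z,X)\quad(Z\in\mathcal N,\ i\ge1).$$

Mutation therefore replaces (p,0) by (p−1,0). After p steps we reach 𝒩. ∎

**Proof of Theorem D(2).** The argument adapts the faithfulness criterion for tilting modules [CHU]. If (R) holds, the right 𝒰-approximation of X is a deflation by (WIC), so the right mutation exists. Dually, (L) gives a left mutation. It thus suffices to prove (L) when (R) fails.

If (R) fails, there is a projective P such that $F=\operatorname{Hom}(P,-)|_{\mathcal M}$ has $\bar F\ne0$. By (F1), take conflations

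$$P\rightarrowtail M^0\twoheadrightarrow W,\qquad W\rightarrowtail M^1\twoheadrightarrow W'$$

with M⁰, M¹ ∈ ℳ and $W,W'\in{}^\perp\mathcal M$. Let d: M⁰ → M¹ be the composite. Then F is the cokernel of Hom(d,−) on ℳ.

Choose an inflation P ↣ Q with Q projective-injective. Apply the dual of [NP, Proposition 3.15] to the two inflations out of P. It gives an inflation from M⁰ into an extension of W by Q, compatible with the maps to W. That extension splits. Composing with Q⊕W ↣ Q⊕M¹, we obtain an inflation M⁰ ↣ Q⊕M¹ whose second component is d.

Let I be injective and put $G=\operatorname{Hom}(-,I)|_{\mathcal M}$. This is finitely generated by (F1). Every morphism M⁰ → I extends to Q⊕M¹, and Q ∈ 𝒰. Therefore

$$\bar G\otimes_B\bar F=\operatorname{coker}\bar G(d)=0.$$

By (6), $\bar G=0$. This proves (L). ∎

**Example 7.2 (all values occur).** Let 2 ≤ n ≤ d+2. Let Λ be the path algebra of the linearly oriented quiver Aₙ over a field, modulo the square of its radical. Number the simples so that P₁ = S₁ and Pᵢ has top Sᵢ and socle Sᵢ₋₁ for i ≥ 2. Then Sᵢ has projective dimension i−1.

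The category $\mathcal C=K^{[-d-1,0]}(\operatorname{proj}\Lambda)$ is d-Auslander. Its silting objects are the silting complexes that lie in it [PZ, Theorem 1.1]. The injective cogenerator P₂⊕⋯⊕Pₙ⊕Sₙ of mod Λ is one of them. Delete the summand X = Pₙ.

The right 𝒰-approximation of Pₙ is not surjective, so its cocone lies outside 𝒞. The left approximation is Pₙ → Sₙ. The successive left mutations in the homotopy category are Sₙ₋₁[j] for j ≥ 1, and they lie in 𝒞 exactly when n−2+j ≤ d+1.

By Theorem D(1), there are exactly d+4−n completions. As n varies, this takes every value from 2 to d+2.
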